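# Global convergence and stability of the sequential homotopy method, with a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potschka and Bock proved convergence and instability results for the projected gradient/antigradient flow of an augmented Lagrangian, assuming differential inequalities along the unknown trajectories. We replace these assumptions by conditions on the problem data. The main condition is that a sensitivity constant $\ell$ be less than $1$. The threshold $1$ is optimal, and in three large classes of nonconvex programs it is reached by multiplying the constraint by a constant. We prove global convergence of the flow and of its discretization, and we characterize the stable equilibria. As a consequence, the unmodified linearized augmented Lagrangian method and the proximal method of multipliers have complexity $O(\varepsilon^{-2})$ with a fixed penalty in the presence of inequality constraints.

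## 1. Introduction

Let $X,Y$ be real Hilbert spaces and let $C\subseteq X$ be closed and convex. Consider
$$\min\ \phi(x)\quad\text{subject to}\quad x\in C,\quad c(x)=0,\tag{P}$$
where $\phi:X\to\mathbb R$ and $c:X\to Y$ have derivatives that are Lipschitz on bounded sets. We assume that the feasible set $F$ is nonempty and that $\phi_*=\inf_F\phi>-\infty$.

Write $T(x)$ and $N(x)$ for the tangent and normal cones of $C$, and $\Pi$ for projections. Put $\nabla c=(c')^*$, $C_D=\{x\in C:|c(x)|\le D\}$, and
$$L(x,y)=\phi(x)+\langle y,c(x)\rangle,\qquad L^\rho=L+\tfrac\rho2|c|^2 .$$
The KKT residual of $z=(x,y)\in C\times Y$ is given by
$$\mathcal R(z)^2=\operatorname{dist}(-\nabla_xL^\rho(z),N(x))^2+|c(x)|^2 .$$
It is lower semicontinuous. We call $z$ *critical* if $\mathcal R(z)=0$.

Potschka and Bock [1] study the flow
$$\dot x=\Pi_{T(x)}(-\nabla_xL^\rho(x,y)),\qquad \dot y=c(x).\tag{1}$$
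It has unique local solutions [2]. By Moreau's decomposition, $-\dot x\in\nabla_xL^\rho(z)+N(x)$ and $|\dot z|=\mathcal R(z)$ almost everywhere.

We also consider steps $z\to z^+\in C\times Y$ satisfying
$$y^+=y+hc(x^+),\qquad \operatorname{dist}\Big(\frac{x-x^+}{h}-\nabla_xL^\rho(z^+),\,N(x^+)\Big)\le\eta\,\frac{|z^+-z|}{h}.\tag{2}$$
For $\eta=0$ these are the projected backward Euler steps of the *sequential homotopy method* [1]. For $\eta=\rho=0$ they are the steps of Rockafellar's proximal method of multipliers. The linearized augmented Lagrangian method
$$x^+=\Pi_C(x-h\nabla_xL^\rho(x,y)),\qquad y^+=y+hc(x^+)\tag{3}$$
satisfies (2) with $\eta=h\operatorname{Lip}(\nabla_xL^\rho)$.

### Best previous results

**The flow.** Theorem 2 of [1] gives $\mathcal R\in L^2$ and $\mathcal R\to0$, provided $L^\rho$ is nonincreasing along the trajectory and a second differential inequality holds along it. Theorem 3 of [1] shows that a critical point with a descent curve is not asymptotically stable, provided $|c(x)|\le|\dot x|$ on a certain family of trajectories.

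These hypotheses are restrictive. Take $\phi=0$, $c(x)=x$, $C=\mathbb R$ and $\rho>2$. Almost every trajectory tends to $0$ along the slow eigenvector, where $L^\rho<0$, so $L^\rho$ cannot be nonincreasing. No global convergence theorem for the discrete method is proved in [1].

**Unmodified methods with a fixed penalty.** Complexity $O(\varepsilon^{-2})$ is known for $C=X$ and full-rank $c'$; see Xie–Wright [3], El Bourkhissi–Necoara [4] and Liu–Deng–Wang–Wen [5]. Nonconvex ADMM theory [6] similarly uses an unconstrained block to control the multiplier. For $C\ne X$, Kong, Melo and Monteiro [7] analyze the proximal method of multipliers, with a penalty bound that depends on $\varepsilon$.

**Smoothed methods.** Zhang and Luo [8, 9] observed numerically that the linearized method can oscillate when $C$ is a polyhedron. They obtained $O(\varepsilon^{-2})$ for affine $c$ by adding a slowly moving auxiliary sequence. The extensions [10, 11, 12] keep that sequence. See [13] for a recent overview.

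**Stability.** Ramirez and Lacoste-Julien [14] identify linearly stable points of augmented Lagrangian descent–ascent with regular strict local minimizers. Absil and Kurdyka [15] treat degenerate equilibria of unconstrained gradient flows.

### What is new

After $c$ is multiplied by a large enough constant, our theorems apply to the following classes.

- **(I)** $X,Y$ are finite-dimensional, $C$ is a polyhedron, $c$ is affine, and $\nabla\phi$ is Lipschitz on $C$. No constraint qualification is assumed.
- **(II)** $X,Y$ are finite-dimensional, $C$ is a polyhedron, and $C_D$ is bounded for some $D>0$. At each $\bar x\in F$ the following two conditions hold; both follow from LICQ.
  - *MFCQ:* $-\nabla c(\bar x)\mu\in N(\bar x)$ only for $\mu=0$.
  - *Constant rank:* for each face $\Phi\ni\bar x$ of $C$, with direction space $E_\Phi$, the rank of $c'(x)|_{E_\Phi}$ is constant for $x\in\Phi$ near $\bar x$.
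- **(III)** $X=X_1\times X_2$ and $C=X_1\times C'$, some $C_D$ with $D>0$ is bounded, and $\nabla_{x_1}c(x)$ is uniformly bounded below on $C_D$. An example is optimal control of $-\Delta x_1+x_1^3=x_2$ on a bounded domain in $\mathbb R^3$, with $X_1=H_0^1$, $Y=H^{-1}$ and $C'\subset L^2$ bounded.

To my knowledge the following results are new.

1. Convergence of (1) and (2) for nonconvex problems with a set constraint, from hypotheses on the data alone and with an optimal threshold (Theorems 1, 3 and 4).
2. A characterization of the stable equilibria of (1) that needs no second-order condition, strict complementarity or unique multiplier (Theorem 1).
3. Fixed-penalty complexity $O(\varepsilon^{-2})$ in classes (I) and (II), without smoothing, for method (3) and for the proximal method of multipliers (Theorems 2 and 3).

Our Lyapunov function is the potential of Zhang and Luo [8] with the auxiliary variable set equal to $x$. The main point is that scaling the constraint can replace their slow sequence.

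Our hypotheses replace those of [1]; they are not implied by them. Theorem 4 shows that the scaling cannot be omitted.

## 2. Hypotheses and results

We work in one of two cases.

**Affine case.** The map $c$ is affine, and $\phi+\frac m2|\cdot|^2$ is convex on $C$ for some $m\ge0$. Fix $p>m$. We assume that for each $w\in C$ the convex program $\min_F(\phi+\frac p2|\cdot-w|^2)$ has a Lagrange multiplier for $c(x)=0$. Put $K=C$ and $R=D=r=\delta_0=\infty$.

**Nonlinear case.** There are $\theta>0$ and $0<\delta\le D$ such that $C_D$ is bounded and
$$\operatorname{dist}(-\nabla c(x)\mu,N(x))\ge2\theta|\mu|\qquad\text{if } x\in C_\delta,\ \mu\in Y,\quad\text{or if } x\in C_D,\ \mu=c(x).\tag{4}$$
The first alternative is a uniform Robinson condition. The second excludes infeasible stationary points in $C_D$, and is redundant if $D=\delta$.

Let $K$ be the intersection of $C$ with the closed ball about $0$ of radius $2+\sup_{C_D}|x|$. On $K$, let $G,M_1>0$ bound $|\nabla\phi|$ and $\|c'\|$, and let $M_0,M_2>0$ be Lipschitz constants of $\nabla\phi$ and $c'$. Fix
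$$R\ge 8G/\theta,\qquad m=M_0+RM_2,\qquad p\ge\max\{2m,\ 4M_1(G+M_1R)/\delta\},$$
$$r=\min\Big\{1,\frac{D}{4M_1},\frac{\theta}{4M_2}\Big\},\qquad \delta_0=\min\Big\{\frac\delta2,\frac{\theta^2R}{16p}\Big\}.$$

**The sensitivity condition.** In both cases let $B=\{\mu\in Y:|\mu|\le R\}$ and $a=p-m$. For $\mu\in B$ the function $L(\cdot,\mu)+\frac p2|\cdot-w|^2$ is $a$-strongly convex on $K$. Denote its minimizer on $K$ by $\xi(w,\mu)$ and its minimum by $g(w,\mu)$.

For $w\in C_{\delta_0}$ let $\pi(w)$ minimize $\phi+\frac p2|\cdot-w|^2$ on $F$. It exists and is unique by Lemma 5.

> **(S)** There are $\ell\ge0$ and $\delta_1\in(0,\delta_0]$, with $\delta_1=\infty$ in the affine case, such that
> $$p\,|\xi(w,\mu)-\pi(w)|\le\ell\,|c(\xi(w,\mu))|\qquad\text{whenever }\mu\in B\text{ and }w,\ \xi(w,\mu)\in C_{\delta_1}.$$

Thus the proximal point moves in a Lipschitz way when the right-hand side of $c(x)=0$ is perturbed. This is a dual error bound in the sense of [9].

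**Scaling.** Replacing $c$ by $sc$, with $s>0$, does not change (P). It multiplies $\theta,\delta,\delta_0,\delta_1,D,M_1,M_2$ by $s$ and leaves $K,m,p,r$ unchanged. It divides $R$ and $\ell$ by $s$.

Suppose $\ell<1$, and put
$$\gamma=\frac{1-\ell}{4},\qquad \Lambda=\frac m2+\frac{p^2}{a}.$$
An *orbit* starts at a point with $x_0\in C_{D/2}$ and $|y_0|\le R/2$. It is either a solution of (1), or a sequence of steps (2) with
$$\eta\le\gamma,\qquad 0<\inf h_k\le\sup h_k\le\gamma/\Lambda,\qquad |x_{k+1}-x_k|\le r.$$
In the affine case the initial point is arbitrary.

**Theorem 1.** Assume (S) with $\ell<1$. There is $\rho_0$, equal to $16/(a\gamma^2)$ in the affine case, such that the following hold for every $\rho\ge\rho_0$.

**(a)** Flow orbits exist for all $t\ge0$ and satisfy $\int_0^\infty\mathcal R^2\,dt<\infty$ and $\mathcal R(z(t))\to0$. Discrete orbits satisfy $\sum_k\mathcal R(z_k)^2<\infty$. All cluster points of orbits are critical.

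**(b)** Orbits are bounded in the nonlinear case. They are also bounded in class (I) if $\phi$ has bounded sublevel sets on $F$. If the data are finite-dimensional and semialgebraic, every bounded orbit has finite length and converges to a critical point.

**(c)** Let $\bar z=(\bar x,\bar y)$ be critical.

1. If $\bar x$ is not a local minimizer of (P), then $\bar z$ lies in the closure of a relatively open set of initial points none of whose orbits clusters at $\bar z$.
2. If $\bar z$ is asymptotically stable for (1), then $\bar x$ is a strict local minimizer and $\bar z$ is an isolated critical point. In finite dimensions the converse holds.
3. If the data are finite-dimensional and semialgebraic, then $\bar z$ is Lyapunov stable for (1) if and only if $\bar x$ is a local minimizer.

For exact steps of a suitable fixed size, no lower bound on $\rho$ is needed.

**Theorem 2.** Assume (S) with $\ell\le1/4$ and $p\ge2m$. In the nonlinear case assume also $2Rp\le\delta_1$. Let $h=1/p$, $\rho\ge0$, $x_0\in C_{\delta_1}$ and $y_0\in B$. Then the iteration
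$$x_{k+1}=\arg\min_{x\in K}\Big\{L^{\rho+h}(x,y_k)+\frac{|x-x_k|^2}{2h}\Big\},\qquad y_{k+1}=y_k+hc(x_{k+1})$$
is well defined, satisfies (2) with $\eta=0$, and has $\sum_k\mathcal R(z_k)^2<\infty$.

**Theorem 3.** Class (I) falls under the affine case, and classes (II) and (III) under the nonlinear case. In (II) one may take any $D$ for which $C_D$ is bounded and contains no infeasible stationary point of $|c|^2$ on $C$; all small $D$ qualify.

In all three classes (S) holds with finite $\ell$ and $p\ge2m$. Hence Theorems 1 and 2 apply to the constraint $sc(x)=0$ for every large $s$.

For such $s$, every $\rho\ge\rho_0$ and every sufficiently small constant $h$, method (3) generates an orbit from each admissible initial point. In particular it reaches $\mathcal R\le\varepsilon$ in $O(\varepsilon^{-2})$ iterations, with parameters independent of $\varepsilon$.

**Theorem 4.** For every $\ell>1$ there is a semialgebraic problem of class (I) with coercive objective that satisfies (S) with constant $\ell$ and has the following properties. Its only critical point corresponds to the strict global minimizer. For every $\rho\ge0$ this point is unstable for (1), and $\mathcal R(z(t))\not\to0$ for almost every initial point.

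## 3. The proximal problems

Let $\mu\in B$, $x,x'\in K$ and $v\in\nabla_xL(x,\mu)+N_K(x)$. Weak convexity gives
$$L(x',\mu)\ge L(x,\mu)+\langle v,x'-x\rangle-\tfrac m2|x'-x|^2.\tag{5}$$
Adding the same inequality for a second triple $(x',\mu',v')$ gives
$$\langle v-v',x-x'\rangle\ge\langle\mu-\mu',c(x)-c(x')\rangle-m|x-x'|^2.\tag{6}$$
At $\xi=\xi(w,\mu)$ we may take $v=p(w-\xi)$. So, with $\xi'=\xi(w',\mu')$,
$$a|\xi-\xi'|^2\le p\langle w-w',\xi-\xi'\rangle-\langle\mu-\mu',c(\xi)-c(\xi')\rangle.\tag{7}$$
In particular $\xi$ is Lipschitz. The concave function $g(w,\cdot)$ has the continuous supergradient $c(\xi(w,\cdot))$, which is therefore its gradient.

By strong convexity, for $x\in K$,
$$L(x,\mu)+\tfrac p2|x-w'|^2\ge g(w,\mu)+\tfrac a2|x-\xi|^2+p\langle w-x,w'-w\rangle+\tfrac p2|w'-w|^2 .$$
Minimizing the right side over $x\in X$ yields
$$g(w',\mu)\ge g(w,\mu)+p\langle w-\xi,w'-w\rangle-\tfrac{pm}{2a}|w'-w|^2.\tag{8}$$

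**Lemma 5.** Let $w\in C_{\delta_0}$.

1. For $\mu\in B$ and $\xi=\xi(w,\mu)$ we have $p(w-\xi)\in\nabla_xL(\xi,\mu)+N(\xi)$.
2. The equation $c(\xi(w,\mu))=b$ has a solution $\mu\in B$ for $b=0$. In the nonlinear case it has one whenever $|b|\le\delta_0$. If $\mu^*$ is a solution for $b=0$, then $\pi(w)=\xi(w,\mu^*)$.
3. For $y\in B$ and $t>0$ there is $\nu\in B$ with $\nu=y+t\,c(\xi(w,\nu))$.

*Proof.* In the affine case, part 1 is the optimality condition and part 2 is assumed. Part 3 follows by maximizing the strongly concave function $g(w,\cdot)-|\cdot-y|^2/(2t)$.

In the nonlinear case put $\tau=|\xi-w|$. Comparing $\xi$ with $w$ gives
$$L(\xi,\mu)+\tfrac p2\tau^2\le L(w,\mu).$$
Hence $\tau\le2(G+M_1R)/p\le\delta/(2M_1)$, and so $\xi\in C_\delta$. On $C_\delta$ we have $N_K=N$, which proves part 1.

If $|\mu|=R$, then part 1 and (4) give $2\theta R\le G+p\tau$. Thus $p\tau\ge\theta R\ge8G$. The same comparison now gives
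$$\langle\mu,c(\xi)\rangle\le R\delta_0+G\tau-\tfrac p2\tau^2\le R\delta_0-\frac{\theta^2R^2}{4p}\le-3R\delta_0 .$$
The continuous concave functions $g(w,\cdot)-\langle\cdot,b\rangle$ and $g(w,\cdot)-|\cdot-y|^2/(2t)$ attain their maxima on $B$. By the last inequality, their outward radial derivatives are negative on the boundary. So the maximizers are interior and the gradients vanish there. This solves the equations in parts 2 and 3.

Finally, $L(\cdot,\mu^*)=\phi$ on $F\subseteq K$. Hence the feasible point $\xi(w,\mu^*)$ is the unique minimizer defining $\pi(w)$. ∎

Define
$$P(w)=\min_{x\in F}\{\phi(x)+\tfrac p2|x-w|^2\},\qquad d(w,y)=\inf_{x\in K}\{L^\rho(x,y)+\tfrac p2|x-w|^2\}.$$
Clearly $d(w,y)\le P(w)$, and $d(w,y)\le L^\rho(w,y)$ for $w\in K$.

For every $b\in Y$,
$$L^\rho(x,y)=L(x,y+\rho b)-\tfrac\rho2|b|^2+\tfrac\rho2|c(x)-b|^2.\tag{9}$$
Consequently
$$d(w,y)\ge g(w,y+\rho b)-\tfrac\rho2|b|^2\qquad\text{if }y+\rho b\in B.\tag{10}$$
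If $\nu$ comes from Lemma 5(3) with $t=\rho$, equality holds in (10) for $b=c(\xi(w,\nu))$. Moreover, $\xi(w,\nu)$ is then the unique minimizer defining $d(w,y)$.

## 4. An invariant region

Put
$$\Omega=\{(x,y)\in C\times Y:\ y\in B,\ y+\rho c(x)\in B\}.$$
In the affine case $\Omega=C\times Y$.

**Lemma 6.** In the nonlinear case, for all large $\rho$, every orbit satisfies $|y|\le R$ and $|c(x)|\le3D/4$ throughout. It enters $\Omega$ in finite time and never leaves it.

*Proof.* Let $\rho\theta\ge48$ and $\rho\theta\delta\ge2(M_1+\theta)R$. If $x\in C_D$, $|y|\le2R$, $t\ge\rho$ and $\mu=y+tc(x)$, then
$$\operatorname{dist}(-\nabla c(x)\mu,N(x))\ge\theta|\mu|.\tag{11}$$
For $x\in C_\delta$ this follows from (4). Otherwise the distance is at least
$$2\theta t|c(x)|-2M_1R\ge\theta(t|c(x)|+2R)\ge\theta|\mu|.$$

Consider a step from a point with $|y|\le2R$ and $|c(x)|\le3D/4$. Since $|x^+-x|\le r$, we have $x^+\in C_D$. Write
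$$c^+=c(x^+),\quad u=\frac{x^+-x}{h},\quad \mu=y+\rho c(x),\quad \mu^+=y^++\rho c^+=y+(\rho+h)c^+ .$$
By (2) there is $v=-u+e\in\nabla_xL(x^+,\mu^+)+N(x^+)$ with $|e|\le\frac14(|u|+|c^+|)$.

Suppose $|\mu^+|\ge R$. Then $|c^+|\le3|\mu^+|/\rho\le\theta|\mu^+|/16$. By (11), $|v|\ge\theta|\mu^+|-G\ge\frac78\theta|\mu^+|$. It follows that $|u|\ge\frac12\theta|\mu^+|$, and therefore
$$|e|\le\tfrac9{32}|u|,\qquad G\le\tfrac14|u|,\qquad \tfrac12M_2r|\mu^+|\le\tfrac14|u| .$$
Since $\langle n,u\rangle\ge0$ for $n\in N(x^+)$, Taylor's formula gives
$$\begin{aligned}\langle\mu^+,c^+-c(x)\rangle&\le h\langle v-\nabla\phi(x^+),u\rangle+\tfrac12M_2r|\mu^+|\,h|u|\\&\le-\tfrac7{32}h|u|^2\le-\tfrac1{20}h\theta^2|\mu^+|^2 .\end{aligned}$$
Now $\mu^+-\mu=hc^++\rho(c^+-c(x))$. Hence
$$\langle\mu^+,\mu^+-\mu\rangle\le h\Big(\frac3\rho-\frac{\rho\theta^2}{20}\Big)|\mu^+|^2\le-\beta h|\mu^+|^2,\qquad \beta=\frac{\rho\theta^2}{40}.$$
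We have shown that
$$|\mu^+|\ge R\quad\Longrightarrow\quad(1+\beta h)|\mu^+|\le|\mu|.\tag{12}$$
Also $y^+=y+\frac h{\rho+h}(\mu^+-y)$ is a convex combination of $y$ and $\mu^+$.

For the flow, the same computation applies with $u=\dot x$, $e=0$ and no Taylor remainder. It gives $\frac d{dt}|\mu|\le-\beta|\mu|$ at almost every time at which $|\mu|\ge R$, $|y|\le2R$ and $x\in C_D$. Moreover $\dot y=(\mu-y)/\rho$. These facts show that $\Omega$ is forward invariant, in both settings, once $2R/\rho\le3D/4$.

Initially $|\mu_0|\le(R+\rho D)/2$. As long as $|\mu|\ge R$ and the stated bounds hold, $|\mu|$ decays geometrically. During this phase $\sum h|\mu^+|$, or $\int|\mu|\,dt$, is at most $|\mu_0|/\beta$. Hence, for large $\rho$,
$$|y|\le\frac R2+\frac{|\mu_0|}{\beta\rho}<R,\qquad |c(x)|\le\frac{|\mu_0|+R}{\rho}<\frac{3D}4 .$$
By induction or continuity, the bounds persist until $|\mu|\le R$. This happens in finite time, and the orbit is then in $\Omega$. ∎

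## 5. The Lyapunov function

Choose $\rho_0\ge16/(a\gamma^2)$. In the nonlinear case, take it so large that Lemma 6 applies and $2R/\rho_0\le\delta_1$. Fix $\rho\ge\rho_0$ and put $\epsilon=1/(2\sqrt{a\rho})$. Then $8\epsilon\le\gamma$ and $1/(2\rho)\le\Lambda$.

On $\Omega$ define
$$\Gamma(x,y)=P(x)-d(x,y)\ge0,\qquad V=L^\rho+2\Gamma .$$
Since $d\le L^\rho$ and $d\le P$,
$$V(x,y)\ge P(x)\ge\phi(\pi(x))\ge\phi_*.\tag{13}$$

For $z=(x,y)\in\Omega$, take $\nu$ from Lemma 5(3) with $w=x$ and $t=\rho$. Put
$$\xi=\xi(x,\nu),\qquad b=c(\xi),\qquad q=p(\xi-\pi(x)).$$

**Lemma 7.** Let $z,z'\in\Omega$ and $v\in\nabla_xL^\rho(z)+N(x)$. Put $\zeta=(v+2q,\ c(x)-2b)$. Then $\nabla_y\Gamma(z)=-b$, and
$$|q|\le\ell|b|,\qquad |b-c(x)|\le\epsilon|v|,\tag{14}$$
$$\Gamma(z')\ge\Gamma(z)+\langle q,x'-x\rangle-\langle b,y'-y\rangle-\tfrac{p^2}{2a}|x'-x|^2,\tag{15}$$
$$V(z')\ge V(z)+\langle\zeta,z'-z\rangle-\Lambda|z'-z|^2.\tag{16}$$
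In particular, $V$ is locally Lipschitz on $\Omega$.

*Proof.* Both $|c(x)|$ and $|b|$ are at most $2R/\rho\le\delta_1$. So (S) gives $|q|\le\ell|b|$.

Let $\mu=y+\rho c(x)$, so that $\nabla_xL^\rho(z)=\nabla_xL(x,\mu)$. Apply (6) to $(x,\mu,v)$ and $(\xi,\nu,p(x-\xi))$. Since $\mu-\nu=\rho(c(x)-b)$,
$$\rho|c(x)-b|^2\le|v||x-\xi|-a|x-\xi|^2\le\frac{|v|^2}{4a}.$$
This proves (14).

Take $\mu^*$ from Lemma 5(2) with $w=x$. Then $P(x)=g(x,\mu^*)$ and $P(x')\ge g(x',\mu^*)$. By (8),
$$P(x')\ge P(x)+p\langle x-\pi(x),x'-x\rangle-\tfrac{pm}{2a}|x'-x|^2 .$$
Using $\xi$ as a competitor in the definition of $d(z')$,
$$d(z')\le d(z)+\langle b,y'-y\rangle+p\langle x-\xi,x'-x\rangle+\tfrac p2|x'-x|^2 .$$
Subtracting gives (15).

By (10),
$$d(x,y')\ge g(x,\nu)-\frac{|\nu-y'|^2}{2\rho}=d(z)+\langle b,y'-y\rangle-\frac{|y'-y|^2}{2\rho}.$$
Together with the upper bound on $d$, this gives $\nabla_y\Gamma(z)=-b$.

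By (9) and (5),
$$\begin{aligned}L^\rho(z')&\ge L(x',\mu)-\frac{|\mu-y'|^2}{2\rho}\\&\ge L^\rho(z)+\langle v,x'-x\rangle+\langle c(x),y'-y\rangle-\frac m2|x'-x|^2-\frac{|y'-y|^2}{2\rho}.\end{aligned}$$
Adding twice (15) gives (16).

For the choice $v=\nabla_xL^\rho(z)$, the vector $\zeta$ is locally bounded by (14). Applying (16) in both directions gives local Lipschitz continuity. ∎

**Lemma 8.** Along orbits in $\Omega$,
$$V(z^+)\le V(z)-\frac\gamma h|z^+-z|^2,\qquad\text{respectively}\qquad \frac d{dt}V\le-\gamma|\dot z|^2\quad\text{a.e.}\tag{17}$$
Moreover, (16) holds at $z^+$ with some $|\zeta|\le8|z^+-z|/h$. For the flow, it holds at almost every $z(t)$ with some $|\zeta|\le8|\dot z|$.

*Proof.* Let $u=(x^+-x)/h$, $c^+=c(x^+)$ and
$$S=|z^+-z|/h=(|u|^2+|c^+|^2)^{1/2}.$$
Apply Lemma 7 at $z^+$ with the vector $v=-u+e$, $|e|\le\gamma S$, supplied by (2). Then $|v|\le2S$ and $|b-c^+|\le2\epsilon S$. Hence $|b|,|q|\le2S$ and $|\zeta|\le8S$. Furthermore,
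$$\begin{aligned}\langle\zeta,(u,c^+)\rangle&=\langle v,u\rangle+2\langle q,u\rangle+|c^+|^2-2\langle b,c^+\rangle\\&\le-|u|^2+2\ell|u||c^+|-|c^+|^2+(\gamma+8\epsilon)S^2\\&\le-(1-\ell-2\gamma)S^2=-2\gamma S^2 .\end{aligned}$$
By (16),
$$V(z^+)-V(z)\le-2\gamma hS^2+\Lambda h^2S^2\le-\gamma hS^2.$$

For the flow, $V(z(t))$ is locally absolutely continuous. Use the same estimate with $u=\dot x$ and $e=0$, apply (16) with $z'=z(t-h)$, and let $h\downarrow0$. ∎

## 6. Proof of Theorem 1

### Part (a)

By (13) and (17), $\int|\dot z|^2$ is bounded after the orbit enters $\Omega$. Before that time the velocity is bounded, by Lemma 6. So $z(t)$ has a limit at any finite endpoint of its interval of existence and can be continued. Thus the flow is global and $\int_0^\infty\mathcal R^2\,dt<\infty$.

For two solutions in $\Omega$, (6) gives $\frac12\frac d{dt}|z-z'|^2\le m|z-z'|^2$. Applying this to time shifts gives $|\dot z(t)|\le e^{m(t-t')}|\dot z(t')|$ for almost all large $t'<t$. Hence
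$$\mathcal R(z(t))^2\le e^{2m}\int_{t-1}^t|\dot z|^2$$
for almost all large $t$. By lower semicontinuity this holds for all large $t$, and so $\mathcal R\to0$.

For steps, (2) gives $\mathcal R(z^+)\le2|z^+-z|/h$. If $z_{k_0}\in\Omega$, then
$$\sum_{k\ge k_0}h_k\mathcal R(z_{k+1})^2\le\frac4\gamma\big(V(z_{k_0})-\phi_*\big).$$
In both settings, lower semicontinuity of $\mathcal R$ shows that cluster points are critical.

### Part (b): boundedness

The nonlinear case is Lemma 6. Consider class (I) with bounded sublevel sets. The inequality $P(x)\le V(z_0)$ bounds both $\pi(x)$ and $x-\pi(x)$, so $x$ is bounded.

The set of multipliers may be unbounded. To bound $y$ we use an induction in the spirit of Meshulam's theorem on products of affine projections [16].

Let $A=c'$, and let $\Phi$ be the face of $C$ containing $x$ in its relative interior. There are finitely many faces, $x$ is bounded and $c(x)\to0$. So at all late times $\Phi$ meets $F$, and then
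$$c(x)\in W(x):=AE_\Phi .$$
Since $N(x)\perp E_\Phi$ and $\mathcal R\to0$, the vector $\Pi_{E_\Phi}A^*y$ is bounded. The kernel of $\Pi_{E_\Phi}A^*$ is $W(x)^\perp$. Hence $\Pi_{W(x)}y$ is bounded.

Let $\mathcal W$ be the finite family of all sums of the spaces $AE_\Phi$. There is $\chi\ge1$ such that
$$|\Pi_{W+W'}y|\le\chi(|\Pi_Wy|+|\Pi_{W'}y|)\qquad(W,W'\in\mathcal W,\ y\in Y).$$
For a discrete orbit let $W_k=W(x_{k+1})$. For the flow let $y_k=y(k)$, and let $W_k$ be the sum of the spaces $W(x(t))$ for $k\le t\le k+1$. The increments of $y$, or its velocity, are bounded. So there is $M$ such that, for all large $k$,
$$y_{k+1}-y_k\in W_k,\qquad |\Pi_{W_k}y_k|\le M,\qquad|\Pi_{W_k}y_{k+1}|\le M .$$

Discard the earlier indices. Put $Z_{ij}=W_i+\dots+W_{j-1}$, $\alpha_0=0$ and $\alpha_n=\chi(3\alpha_{n-1}+M)$. We claim that
$$|\Pi_{Z_{ij}}y_k|\le\alpha_n\qquad\text{if } i\le k\le j\text{ and }\dim Z_{ij}\le n .$$

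The claim is trivial if $Z_{ij}=0$. Otherwise, shrink $[i,j]$ to a minimal interval that contains $k$ and has the same sum $Z$. Delete an endpoint other than $k$. The remaining interval has a sum $Z'\subsetneq Z$, and $Z=Z'+W$, where $W$ is the deleted space.

One endpoint $l$ of the remaining interval satisfies $|\Pi_Wy_l|\le M$. Since $y_k-y_l\in Z'$, the induction hypothesis gives $|y_k-y_l|\le2\alpha_{n-1}$. Therefore
$$|\Pi_Zy_k|\le\chi(\alpha_{n-1}+M+2\alpha_{n-1})=\alpha_n .$$
This proves the claim. As $y_j-y_i\in Z_{ij}$, we conclude that $|y_j-y_i|\le2\alpha_{\dim Y}$.

### Part (b): convergence

Extend $V$ by $+\infty$ outside the closed set $\Omega$. The extension is lower semicontinuous, and it is semialgebraic by the Tarski–Seidenberg theorem. By (16), $\zeta$ is a Fréchet subgradient of it.

We use two standard facts about such functions [17]. First, they have finitely many critical values. Second, they satisfy the Kurdyka–Łojasiewicz inequality. As $V$ is continuous on $\Omega$, this says that each $\bar z\in\Omega$ has a neighbourhood $O$ in $\Omega$ on which
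$$\psi'(V(z)-V(\bar z))\,|\zeta|\ge1\qquad\text{whenever }V(z)>V(\bar z).$$
Here $\psi$ is continuous, concave and increasing, is $C^1$ away from $0$, and has $\psi(0)=0$.

With Lemma 8 this gives
$$|\dot z|\le-\frac8\gamma\,\frac d{dt}\psi\big(V-V(\bar z)\big).$$
If $V$ is constant on a time interval, so is $z$. Hence a flow arc in $O$ that starts at $z_0$ and on which $V\ge V(\bar z)$ satisfies
$$\text{length}\le\tfrac8\gamma\,\psi\big(V(z_0)-V(\bar z)\big).\tag{18}$$

Let $\bar z$ be a cluster point of a bounded flow orbit. Then $V\ge V(\bar z)$ along the part of the orbit in $\Omega$. By (18), once the orbit is close enough to $\bar z$, it stays in $O$ and has finite length.

For discrete orbits we use [18, Theorem 2.9]. It states that a sequence has finite length if it satisfies sufficient decrease and a relative subgradient bound for a Kurdyka–Łojasiewicz function, and has a subsequence converging together with its function values. Lemma 8 gives the first two conditions. Boundedness and continuity of $V$ on $\Omega$ give the third.

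### Part (c)

In the nonlinear case, (4) gives $|\bar y|\le G/(2\theta)<R/2$. So in both cases all points of $C\times Y$ near $\bar z$ lie in $\Omega$ and are admissible initial points. Since $\xi(\bar x,\bar y)=\bar x$, we have
$$\pi(\bar x)=\bar x,\qquad \Gamma(\bar z)=0,\qquad V(\bar z)=\phi(\bar x).$$

**Claim A.** *If $\bar x$ is a local minimizer of (P), then $\bar z$ is a local minimizer of $V$.*

By (7), $\pi$ is Lipschitz. So (13) gives $V(z)\ge\phi(\pi(x))\ge\phi(\bar x)$ near $\bar z$.

**Claim B.** *For each $x\in F$ near $\bar x$ there is $y$ with $|y-\bar y|\le|x-\bar x|$ and $V(x,y)=\phi(x)$.*

Let $x_t$, for $0\le t\le|x-\bar x|$, be the unit-speed segment from $\bar x$ to $x$. Put
$$H(t)=\min\{\Gamma(x_t,y):|y-\bar y|\le t\}.$$
The minimum is attained at some $y_t$, because $\Gamma(x_t,\cdot)$ is convex and lower semicontinuous.

Let $b=-\nabla_y\Gamma(x_t,y_t)$. By optimality, $y_t$ maximizes $\langle b,\cdot\rangle$ on the ball, so $\langle b,y_t-\bar y\rangle=t|b|$. For $t'<t$, (14) and (15) give
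$$H(t')\ge H(t)-\ell|b|(t-t')+|b|(t-t')-\Lambda(t-t')^2\ge H(t)-\Lambda(t-t')^2 .$$
Summing over finer and finer partitions gives $H(t)\le H(0)=0$. At the endpoint we get $\Gamma(x,y)=0$, and $L^\rho(x,y)=\phi(x)$ because $x\in F$. This proves the claim.

*Proof of (c1).* By Claim B, the relatively open set $\{V<V(\bar z)\}$ has points arbitrarily near $\bar z$. By (17) and continuity of $V$, orbits starting at these points cannot cluster at $\bar z$.

*Proof of (c2).* An asymptotically stable equilibrium is isolated. Suppose $x\in F\setminus\{\bar x\}$ is near $\bar x$ and $\phi(x)\le\phi(\bar x)$. The trajectory starting at the point $(x,y)$ of Claim B converges to $\bar z$. Hence
$$\gamma\int_0^\infty|\dot z|^2\,dt\le\phi(x)-\phi(\bar x)\le0 .$$
The trajectory is therefore constant, a contradiction.

Conversely, assume finite dimensions, that $\bar x$ is a local minimizer, and that $\bar z$ is an isolated critical point. By Claim A, $\bar z$ is a local minimizer of $V$. Any nearby point with the same value is also a local minimizer of $V$, hence an equilibrium by (17). So $\bar z$ is a strict local minimizer of $V$.

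Thus the minimum of $V$ on each small sphere about $\bar z$ exceeds $V(\bar z)$, and (17) gives stability. By part (a), cluster points of nearby trajectories are critical, so they equal $\bar z$.

*Proof of (c3).* If $\bar x$ is a local minimizer, Claim A and (18) give stability.

Suppose instead that $\bar z$ is stable and $\bar x$ is not a local minimizer. Choose a compact neighbourhood of $\bar z$ on which $V$ takes no critical value other than $V(\bar z)$. By Claim B and stability, some trajectory starts with $V<V(\bar z)$ and stays in this neighbourhood.

It has a cluster point with $\mathcal R=0$ and $V<V(\bar z)$. At that point we may take $v=0$, and (14) gives $\zeta=0$. So its value is a critical value of $V$, a contradiction. ∎

## 7. Proof of Theorem 2

Let $x\in C_{\delta_1}$ and $y\in B$. Take $\nu$ from Lemma 5(3) with $w=x$ and $t=\rho+h$. By (9), applied with $\rho+h$ in place of $\rho$, the next iterate is $x^+=\xi(x,\nu)$. With $c^+=c(x^+)$ we have $\nu=y^++\rho c^+$. So Lemma 5(1) gives (2) with $\eta=0$.

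The point $y^+$ lies between $y$ and $\nu$, so $y^+\in B$. Also $|c^+|\le2Rp\le\delta_1$. Hence the iteration continues.

Put $u=(x^+-x)/h$. Using $\pi(x)$ as a competitor for $P(x^+)$, and then (S),
$$\begin{aligned}P(x^+)&\le P(x)-\tfrac p2|x^+-x|^2+p\langle x^+-\pi(x),x^+-x\rangle\\&\le P(x)-\tfrac h2|u|^2+\tfrac h4|u||c^+| .\end{aligned}$$
By (10), (8) and $m\le a$,
$$d(z^+)\ge g(x^+,\nu)-\tfrac\rho2|c^+|^2\ge g(x,\nu)-\tfrac\rho2|c^+|^2-\tfrac32h|u|^2 .$$
Moreover,
$$g(x,\nu)-\tfrac\rho2|c^+|^2=L^\rho(x^+,y)+h|c^+|^2+\tfrac p2|x^+-x|^2\ge d(z)+h|c^+|^2 .$$

Let $\widetilde V=\frac43P-\frac13d$, so that $\widetilde V\ge P\ge\phi_*$. The three estimates give
$$\widetilde V(z^+)-\widetilde V(z)\le-h\big(\tfrac16|u|^2-\tfrac13|u||c^+|+\tfrac13|c^+|^2\big)\le-\tfrac h{16}\big(|u|^2+|c^+|^2\big).$$
Since $\mathcal R(z^+)^2\le|u|^2+|c^+|^2$, we conclude that
$$\sum_{k\ge1}\mathcal R(z_k)^2\le16p\,\big(\widetilde V(z_0)-\phi_*\big).\qquad∎$$

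## 8. Proof of Theorem 3

Write $\xi=\xi(w,\mu)$, $b=c(\xi)$ and $\pi=\pi(w)=\xi(w,\mu^*)$.

### Class (I)

Let $m>0$ be a Lipschitz constant of $\nabla\phi$ on $C$, and let $p=2m$. Multipliers exist because the constraints are polyhedral.

Put $F_b=\{x\in C:c(x)=b\}$. By Yen's theorem [19], there is $\sigma$, depending only on the constraints, such that
$$|\Pi_{F_b}(v)-\Pi_F(v)|\le\sigma|b|\qquad\text{for all }v,\text{ whenever }F_b\neq\emptyset.$$
Optimality gives $\xi=\Pi_{F_b}(w-\nabla\phi(\xi)/p)$ and $\pi=\Pi_F(w-\nabla\phi(\pi)/p)$. Hence $|\xi-\pi|\le\sigma|b|+\frac12|\xi-\pi|$. So (S) holds with $\ell=4m\sigma$. This is a version of the global error bound of [9].

### Class (III)

Suppose $|\nabla_{x_1}c(x)\mu|\ge2\theta|\mu|$ on $C_D$. Normal vectors of $C$ have zero first component, so (4) holds with $\delta=D$.

Subtract the first components of the inclusions in Lemma 5(1) for $\xi$ and $\pi$. Since $\nabla_xL(\cdot,\mu)$ is $m$-Lipschitz on $K$,
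$$2\theta|\mu-\mu^*|\le|\nabla_{x_1}c(\pi)(\mu-\mu^*)|\le(p+m)|\xi-\pi| .$$
By (7), $a|\xi-\pi|^2\le|\mu-\mu^*||b|$. Since $p+m\le3a$, (S) holds with $\ell=3p/(2\theta)$.

### Class (II)

The graph of $N$ is closed and $C_D$ is compact. So MFCQ gives the first alternative of (4) for small $\delta$ and $\theta$. If $C_D$ contains no infeasible stationary point, compactness of $\{x\in C:\delta\le|c(x)|\le D\}$ gives the second alternative after decreasing $\theta$.

To prove (S) we follow a path through the faces of $C$, an idea due to Hager [20]. Let $f_w=\phi+\frac p2|\cdot-w|^2$. For each face $\Phi$ define
$$\lambda_\Phi(x)=-(\Pi_{E_\Phi}\nabla c(x))^\dagger\,\Pi_{E_\Phi}\nabla f_w(x),$$
where $\dagger$ denotes the pseudoinverse.

For small $\delta_1\le\delta_0$, the rank of $\Pi_{E_\Phi}\nabla c$ is locally constant on the compact set $\Phi\cap C_{\delta_1}$. The pseudoinverse is locally Lipschitz on matrices of fixed rank. So $\lambda_\Phi$ is Lipschitz on this set, with a constant $\kappa$ independent of $\Phi$ and of $w\in C_{\delta_1}$.

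Let $|b|\le\delta_1$. For $t\in[0,1]$, Lemma 5(2) gives $x_t=\xi(w,\mu_t)$ with $c(x_t)=tb$. We may take $x_0=\pi$ and $x_1=\xi$. By (7),
$$a|x_t-x_{t'}|^2\le2R|b||t-t'|,$$
so the path is continuous.

Suppose $x_t$ lies in the relative interior of $\Phi$. By Lemma 5(1), $\mu_t$ solves
$$\Pi_{E_\Phi}\big(\nabla f_w(x_t)+\nabla c(x_t)\lambda\big)=0 .$$
The least-norm solution is $\lambda_\Phi(x_t)$, which therefore belongs to $B$. Thus $x_t$ minimizes $L(\cdot,\lambda_\Phi(x_t))+\frac p2|\cdot-w|^2$ on $K\cap\Phi$.

If $x_{t'}$ lies in the relative interior of the same face, we may apply (7) with $K\cap\Phi$ in place of $K$. This gives
$$a|x_t-x_{t'}|^2\le\kappa|x_t-x_{t'}|\,|b|\,|t-t'|.$$
That is,
$$|x_t-x_{t'}|\le\kappa'|t-t'|,\qquad\kappa'=\kappa|b|/a.\tag{19}$$

Let $t^*$ be the largest $t$ with $|x_t-x_0|\le\kappa't$, and suppose $t^*<1$. Choose $t_n\downarrow t^*$, with $t_n>t^*$, such that all $x_{t_n}$ lie in the relative interior of one face. Apply (19) to $t_1$ and $t_n$, and let $n\to\infty$. This gives $|x_{t_1}-x_{t^*}|\le\kappa'(t_1-t^*)$, which contradicts the maximality of $t^*$.

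So $t^*=1$, and (S) holds with $\ell=p\kappa/a$.

### The remaining assertions

By the scaling rule of Section 2, the conditions of Theorems 1 and 2 hold for all large $s$.

In class (I), $\nabla_xL^\rho$ is Lipschitz on $C\times Y$. So (3) generates an orbit whenever $h\le\gamma/\max\{\Lambda,\operatorname{Lip}(\nabla_xL^\rho)\}$.

In the nonlinear case, let $M$ bound $|c|$, $|\nabla_xL^\rho|$ and $\operatorname{Lip}(\nabla_xL^\rho)$ on $K\times2B$. Take $h\le\gamma/\Lambda$ with $hM\le\min\{r,R,\gamma\}$. A step (3) from $C_D\times B$ then stays in $K\times2B$ and meets the conditions defining an orbit. The proof of Lemma 6 keeps the next iterate in $C_D\times B$, so the induction continues.

The complexity bound follows from $\sum_k\mathcal R(z_k)^2<\infty$. ∎

## 9. Proof of Theorem 4

Let $C=\mathbb R^2$, $c(x)=x_1$, and
$$\phi(x)=\tfrac k2x_1^2+\lambda x_1x_2+f(x_2),\qquad f(t)=\tfrac12t^2-\sqrt{1+t^2},$$
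where $1<\lambda<\ell$ and $k>\lambda^2$. We have $0\le f''<1$ and $f'(0)=f''(0)=0$, and $f'$ is strictly increasing.

Thus $\phi$ is coercive and has a Lipschitz gradient. The only critical point is $z=0$, and $x=0$ is the strict global minimizer of (P).

The Hessian of $\phi$ is bounded below by $-(\lambda^2/k)I$. So we may take $m=\lambda^2/k$ and $p=2m$. For $\xi=(b,\xi_2)$ and $\pi=(0,\pi_2)$, optimality gives
$$\lambda b+f'(\xi_2)-f'(\pi_2)+p(\xi_2-\pi_2)=0 .$$
Since $f'$ is increasing, $p|\xi_2-\pi_2|\le\lambda|b|$. Therefore
$$p|\xi-\pi|\le\sqrt{p^2+\lambda^2}\,|b|.$$
For large $k$ this gives (S) with the prescribed $\ell$.

The flow is
$$\dot x_1=-(k+\rho)x_1-\lambda x_2-y,\qquad \dot x_2=-\lambda x_1-f'(x_2),\qquad \dot y=x_1 .$$
Its linearization at $0$ has characteristic polynomial
$$\tau\big(\tau^2+(k+\rho)\tau+1-\lambda^2\big).$$
Since $\lambda>1$, this has a positive root for every $\rho\ge0$. So the origin is unstable. By the centre-stable manifold theorem, the initial points whose trajectories converge to it form a null set.

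Finally, $\mathcal R\to0$ forces first $x_1\to0$, then $x_2\to0$, and then $y\to0$. Hence $\mathcal R\not\to0$ for almost every initial point. ∎

This example satisfies the standing assumptions of [1] and has no infeasible stationary point. The discussion after Theorem 2 of [1] suggests that increasing $\rho$ then suffices for convergence. The example shows that it does not, while Theorem 1 shows that scaling the constraint as well does.
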